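\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On the order of self-similar finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{finite $p$-groups, rank, rooted trees, self-similarity, virtual endomorphisms}

\begin{abstract}
How large can a self-similar finite group of rank $r$ be?
Babai, Fathalikhani, Fern\'andez-Alcober and Vannacci proved that the order of a self-similar finite $p$-group on the $p$-adic tree is bounded in terms of $p$ and $r$, by an argument which gives $p^{O(r^2\log r)}$.
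We lower this to $p^{r(\lceil\log_2 r\rceil+3)}$, and we obtain linear bounds in $r$ for the class and the exponent.
We also bound the order of an arbitrary self-similar finite group on a tree of any degree $m$.
As a result, the largest order of a self-similar $p$-group of rank at most $r$ is $p^{r^{1+o(1)}}$ if $m=p$, and $p^{r^{2+o(1)}}$ for every $m>p$.
\end{abstract}

\maketitle

\section{Introduction}

A group of automorphisms of the $m$-adic rooted tree is \emph{self-similar\/} if it contains all sections of its elements.
We say that an abstract group is \emph{self-similar of degree $m$\/} if it is isomorphic to such a group; transitivity on the first level is not required.
The Sylow $p$-subgroup $W_n$ of $\Sym(p^n)$ is self-similar of degree $p$, so every finite $p$-group embeds in a finite $p$-group with this property.
\v{S}uni\'c \cite{sun} asked which finite $p$-groups have the property themselves, and he settled the case of an abelian first level stabilizer.

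The main general restriction is due to Babai, Fathalikhani, Fern\'andez-Alcober and Vannacci \cite[Theorem A]{BFFV}: if a finite $p$-group $G$ of rank $r$ is self-similar of degree $p$, then $|G|$ is bounded in terms of $p$ and $r$.
They do not state an explicit function, but keeping track of the constants in their proof gives $\log_p|G|=O(r^2\log r)$.
Later, Dantas and de Melo \cite{dan-mel} showed that $\exp(G)\le p^n$ whenever the solutions of $g^{p^n}=1$ form a non-trivial subgroup.
We are not aware of any better bound for the order, or of any such bound for other degrees.

Our first theorem replaces the estimate $O(r^2\log r)$ with an almost linear one, which does not depend on $p$.
It comes from a restriction on abelian normal subgroups that holds regardless of the rank.

\begin{thmA}
Let $G\ne 1$ be a finite $p$-group of rank $r$ and class $c$ which is self-similar of degree $p$.
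Then every abelian normal subgroup of $G$ has exponent at most $p^2$.
Furthermore,
\[
|G|\le p^{\,r(\lceil\log_2 r\rceil+3)},
\qquad
c<4r,
\qquad
\exp(G)<p^4\min\{r,c\}.
\]
\end{thmA}

The group $W_n$ has rank and class $p^{n-1}$ and exponent $p^n$, so the last two bounds are best possible up to factors $4$ and $p^3$, respectively.
Since $|G|\ge p^r$, the bound for $\log_p|G|$ is best possible up to the logarithmic factor.
Note also that the exponent is bounded in terms of $p$ and the class alone, with no assumption on the power structure or on the number of generators.

Our second theorem extends the finiteness result of \cite{BFFV} to all finite groups and all degrees.
It also shows that an almost linear bound fails for $p$-groups as soon as the degree exceeds $p$.

\begin{thmB}
Let $m\ge 2$ and $r\ge 1$ be integers.
\begin{enumerate}
\item
If $G$ is a finite group of rank $r$ which is self-similar of degree $m$, then
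\[
|G|\le \lcm(1,2,\ldots,m)^{\,r(r+2\lceil\log_2 r\rceil+2)}.
\]
\item
If $p<m$ is a prime and $r\ge 4p$, then there is a finite $p$-group $P$ of rank at most $r$ which is self-similar of degree $m$ and satisfies
\[
\log_p|P|\ge \frac{r^2}{36p^2\log_2 r}.
\]
\end{enumerate}
\end{thmB}

When $m$ is a power of $p$, the examples can be made transitive on the first level at the cost of a smaller constant (Corollary \ref{transitive}).
Together, the two theorems determine the growth exponent in every case.
If $p^{f_{p,m}(r)}$ is the largest order of a finite $p$-group of rank at most $r$ which is self-similar of degree $m\ge p$, then
\[
\lim_{r\to\infty}\frac{\log f_{p,m}(r)}{\log r}=
\begin{cases}
1, & \text{if $m=p$,}\\
2, & \text{if $m>p$.}
\end{cases}
\]
In both cases, a factor of order $\log r$ remains between our upper and lower bounds for $f_{p,m}(r)$.

\vspace{10pt}

\noindent
\textit{Notation.\/}
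The rank of a finite group is the least $r$ such that all its subgroups can be generated by $r$ elements.
The \emph{normal rank\/} of a finite $p$-group is the largest rank of an elementary abelian normal subgroup.
For an abelian $p$-group $A$, we put $\Omega_1(A)=\{a\in A\mid a^p=1\}$ and $A^p=\{a^p\mid a\in A\}$.
We write $\gamma_i(G)$ and $Z_i(G)$ for the terms of the lower and upper central series, and $[V,{}_\ell\, G]$ for $[V,G,\ldots,G]$ with $\ell$ copies of $G$.

\section{Preliminaries}

The vertices of the $m$-adic tree are the words over an alphabet $X$ with $m$ letters, and level $n$ is the set $X^n$.
The section $g_u$ of an automorphism $g$ at a vertex $u$ is given by $g(uv)=g(u)g_u(v)$.
For a group $G$ of automorphisms, $\St(n)$ denotes the kernel of the action of $G$ on $X^n$.
If a subgroup of $\St(1)$ contains the first level sections of all its elements, then it fixes every level by induction, and so it is trivial.

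A \emph{virtual endomorphism\/} of $G$ is a homomorphism $\phi:H\to G$ defined on a subgroup of finite index.
It is \emph{simple\/} if no non-trivial normal subgroup $N$ of $G$ satisfies both $N\le H$ and $\phi(N)\le N$.
If $G$ is self-similar and transitive on $X$, and $H$ is the stabilizer of $x\in X$, then $h\mapsto h_x$ is a simple virtual endomorphism.
Conversely, a simple virtual endomorphism with $|G:H|=m$ gives a faithful self-similar action of degree $m$ which is transitive on the first level.
See \cite[Chapter 2]{nek} for these facts.

The following lemma goes back to Berlatto and Sidki \cite[Proposition 2]{ber-sid}.
We include the short proof, which can also be found in \cite{dan-mel}.

\begin{lem}
\label{restriction}
Let $G$ be a finite $p$-group, and let $\phi:H\to G$ be a simple virtual endomorphism with $|G:H|\le p$.
If $K=\phi(H)$, then the restriction $\phi:H\cap K\to K$ is a simple virtual endomorphism of $K$.
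\end{lem}

\begin{proof}
If $K\le H$, then $H$ is normal and $\phi$-invariant, so $H=K=1$.
Otherwise $G=HK$.
Let $N\le H\cap K$ be normal in $K$ and $\phi$-invariant.
Then $M=\phi^{-1}(N)$ is normal in $H$ and contains $N$.
The core of $M$ in $G$ is $M_0=\bigcap_{k\in K}M^k$, which still contains $N$.
Hence $\phi(M_0)\le N\le M_0$, and so $N=M_0=1$.
\end{proof}

Next we need a fact about permutation groups.
The multiplication in its proof is that of the commutative radical ring attached to an abelian regular subgroup of a holomorph.
This ring, and its use for computing orders of elements, come from \cite{CDS} and \cite{FCC}.

\begin{lem}
\label{exponent p2}
Let $G$ be a finite $p$-group of permutations which contains a transitive elementary abelian subgroup $T$.
Then every abelian normal subgroup $A$ of $G$ has exponent at most $p^2$.
\end{lem}

\begin{proof}
It suffices to bound the exponent of the group induced by $A$ on each of its orbits $\Delta$.
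Since $\Delta$ is a block for $G$, its setwise stabilizer in $T$ is transitive on $\Delta$.
By passing to the groups induced on $\Delta$ by $A$ and by this stabilizer, we may assume that $A$ and $T$ are both transitive.
Being abelian, they are then regular.

Write $A$ additively, and identify $\Delta$ with $A$ so that $A$ acts by translations.
For $a\in A$, let $t_a$ be the element of $T$ which sends $0$ to $a$.
Since $t_a$ normalizes $A$, we have
\[
t_a(x)=a+x+\mu_a(x)
\]
for some $\mu_a\in\End(A)$.
The equality $t_at_b(0)=t_bt_a(0)$ gives $\mu_a(b)=\mu_b(a)$, and therefore the map $a\mapsto\mu_a$ is additive.

Now $t_a^p=1$ has two consequences.
The first is that $(1+\mu_a)^p=1$, so that $\mu_a^p\in p\End(A)$ and $\mu_a$ is nilpotent.
The second is that
\[
0=t_a^p(0)=\sum_{i=0}^{p-1}(1+\mu_a)^i(a)=\sum_{i=1}^{p}\binom{p}{i}\mu_a^{i-1}(a).
\]
If we take $a=pb$ with $b\in A$ arbitrary, then $\mu_a=p\mu_b$, and we get
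\[
\Big(1+\sum_{i=2}^{p}\binom{p}{i}p^{i-2}\mu_b^{i-1}\Big)(p^2b)=0.
\]
The endomorphism in brackets is invertible, because $\mu_b$ is nilpotent.
Thus $p^2b=0$.
\end{proof}

We close this section with a standard observation about actions on groups of exponent $p^2$.

\begin{lem}
\label{action}
Let $A$ be an abelian normal subgroup of exponent at most $p^2$ of a finite $p$-group $G$, and put $V=\Omega_1(A)$.
Suppose that $[V,{}_\ell\, G]=1$, where $\ell\ge 1$.
Then $G/C_G(A)$ has a normal series with at most $\lceil\log_2\ell\rceil+1$ factors, all elementary abelian, and its exponent is at most $p^{\lceil\log_p\ell\rceil+1}$.
\end{lem}

\begin{proof}
Put $C=C_G(V)$.
The $p$th power map is a $G$-isomorphism from $A/V$ onto $A^p\le V$, so $C$ also centralizes $A/V$.
Hence $C/C_G(A)$ embeds in $\Hom(A/V,V)$, and it is elementary abelian.

Let $I$ be the non-unital subalgebra of $\End(V)$ generated by the maps $g-1$ with $g\in G$.
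Then $I^\ell=0$, and $G/C$ embeds in the group $1+I$.
Each quotient $(1+I^i)/(1+I^{2i})$ is isomorphic to the additive group $I^i/I^{2i}$.
By intersecting with $1+I^i$ for $i=1,2,4,\ldots$, we obtain a normal series of $G/C$ with at most $\lceil\log_2\ell\rceil$ factors, all elementary abelian.
Finally, $(1+y)^{p^j}=1+y^{p^j}=1$ for all $y\in I$ if $p^j\ge\ell$.
\end{proof}

\section{Groups of degree $p$}

In this section we prove Theorem A.
The key step is to show that Lemma \ref{exponent p2} applies to the action of the group on a suitable level of the tree.
We find the required subgroup by applying the virtual endomorphism repeatedly to a central element.
For an isomorphism between two maximal subgroups, such sequences of iterates are familiar from the work of Glauberman \cite{gla}.

\begin{pro}
\label{regular}
Let $G\ne 1$ be a self-similar finite $p$-group of automorphisms of the $p$-adic tree, and let $n$ be the least integer with $\St(n)=1$.
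Then $G$ contains an elementary abelian subgroup which acts regularly on level $n$.
\end{pro}

\begin{proof}
Since $G\ne 1$ is self-similar, it acts non-trivially on $X$, and hence transitively.
Fix $x\in X$, let $H_i$ be the stabilizer of the vertex $x^i$, and put $H=H_1$.
Let $\phi:H\to G$ be the simple virtual endomorphism $h\mapsto h_x$.
Then $\phi^i$ is defined on $H_i$, and for $h\in H_i$ we have
\begin{equation}
\label{shift}
h\in H_{i+j}\quad\text{if and only if}\quad \phi^i(h)\in H_j.
\end{equation}
Put $G_i=\phi^i(H_i)$.
Then $G_0=G$ and $G_{i+1}=\phi(G_i\cap H)$, so $G_0\ge G_1\ge\cdots$ by induction.

We first show that $G$ is transitive on level $n$.
By repeated use of Lemma \ref{restriction}, the map $\phi:G_i\cap H\to G_i$ is simple for every $i$.
Thus, as long as $G_i\ne 1$, we have $G_i\not\le H$, and consequently $|G_{i+1}|<|G_i|$ and
\[
|H_i:H_{i+1}|=|G_i:G_i\cap H|=p.
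\]
Let $d$ be the first index with $G_d=1$.
Then $|G:H_d|=p^d$, so $G$ is transitive on level $d$.
Since $G_d=1$, the subgroup $\St(d)$ acts trivially on the subtree below $x^d$.
Being normal in $G$, it acts trivially below every vertex of level $d$.
Hence $\St(d)=1$, so $n\le d$ and $G$ is transitive on level $n$.

Now $\St(n-1)$ is a non-trivial normal subgroup, so it contains an element $z\in Z(G)$ of order $p$.
The action on level $n$ is faithful and transitive, and therefore $z$ fixes no vertex of that level.
In particular, $z\in H_{n-1}\smallsetminus H_n$.
Put
\[
z_i=\phi^i(z)\quad\text{for $0\le i\le n-1$},
\qquad\text{and}\qquad
T=\langle z_0,\ldots,z_{n-1}\rangle.
\]
We have $z_i^p=1$, and $z_i\in Z(G_i)$ because $z\in Z(H_i)$.
If $j\ge i$ then $z_j\in G_j\le G_i$, so $z_j$ commutes with $z_i$.
Thus $T$ is elementary abelian.
By \eqref{shift}, we have $z_i\in H_{n-1-i}\smallsetminus H_{n-i}$, whence
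\[
T=T\cap H_0>T\cap H_1>\cdots>T\cap H_n.
\]
It follows that the $T$-orbit of $x^n$ has at least $p^n$ elements.
So $T$ is transitive on level $n$, and it is regular because it is abelian and acts faithfully.
\end{proof}

We can now prove Theorem A in a more precise form, in which the rank is replaced by the normal rank wherever possible.

\begin{thm}
\label{degree p}
Let $G\ne 1$ be a finite $p$-group which is self-similar of degree $p$.
Suppose that $G$ has rank $r$, normal rank $\rho$ and class $c$, and put $\ell=\min\{\rho,c\}$.
Then the following hold:
\begin{enumerate}
\item
Every abelian normal subgroup of $G$ has exponent at most $p^2$ and order at most $p^{2\rho}$.
\item
$\log_p|G|\le 2\rho+r(\lceil\log_2\ell\rceil+1)$.
\item
$\exp(G)\le p^{\lceil\log_p\ell\rceil+3}<p^4\ell$.
\item
$c\le 4\rho-1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $A$ be an abelian normal subgroup of $G$, and put $V=\Omega_1(A)$.
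By Proposition \ref{regular} and Lemma \ref{exponent p2}, the exponent of $A$ is at most $p^2$.
Hence $|A|\le|V|^2\le p^{2\rho}$, which proves (1).

Now choose $A$ maximal among the abelian normal subgroups, so that $C_G(A)=A$.
Since $|V|\le p^\rho$ and $G$ has class $c$, we have $[V,{}_\ell\, G]=1$.
Thus Lemma \ref{action} applies to $G/A$.
An elementary abelian section of $G$ has order at most $p^r$, and so
\[
|G:A|\le p^{\,r(\lceil\log_2\ell\rceil+1)}
\qquad\text{and}\qquad
\exp(G/A)\le p^{\lceil\log_p\ell\rceil+1}.
\]
Together with (1), this gives (2) and (3).

Finally, $A\le Z_{2\rho}(G)$ by (1).
Since $\gamma_{2\rho}(G)$ centralizes $Z_{2\rho}(G)$, we get
\[
\gamma_{2\rho}(G)\le C_G(A)=A\le Z_{2\rho}(G).
\]
Hence $\gamma_{4\rho}(G)=1$, which proves (4).
\end{proof}

Theorem A follows, since $\ell\le\rho\le r$.
For very small ranks, Proposition \ref{regular} gives a better bound directly.

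\begin{cor}
Let $G\ne 1$ be a self-similar finite $p$-group of automorphisms of the $p$-adic tree, of rank $r$.
Then $G$ acts faithfully on level $r$, and $|G|\le p^{r^2-r+1}$.
\end{cor}

\begin{proof}
The subgroup in Proposition \ref{regular} has rank $n$, so $n\le r$.
The quotients $\St(i)/\St(i+1)$ are elementary abelian, hence of order at most $p^r$, and the first one has order $p$.
\end{proof}

Let us compare these bounds with the groups $W_n$.
They have class $p^{n-1}$ and exponent $p^n$ (see \cite{kal}), and $\St(n-1)$ is elementary abelian of rank $p^{n-1}$.
By \cite{kov-pra}, the abelianization of a $p$-subgroup of $\Sym(p^n)$ has order at most $p^{p^{n-1}}$.
So $r=\rho=c=p^{n-1}$ for $W_n$, and the linear growth in (3) and (4) cannot be improved.
For $p=2$ we have $|W_n|=2^{2r-1}$, and the cyclic subgroup of order $4$ of $W_2\cong D_8$ attains the exponent in (1).

We do not know whether the logarithm in (2) is needed.
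A related question for arbitrary finite $p$-groups $G$ is listed as open in \cite{ebe-sab}: is there always an abelian section of order at least $|G|^\varepsilon$, for an absolute constant $\varepsilon>0$?

\section{Groups of arbitrary degree}

In this last section we prove Theorem B, starting with the upper bound.
As in \cite{BFFV}, the idea is to follow the elements of order $p$ which are high powers when we take sections.
Here we work with subgroups that can be defined in any finite group.
We use two known results about a finite $p$-group $S$ of rank at most $r$.

\begin{itemize}
\item[(a)]
If $A$ is maximal among the abelian normal subgroups of $S$ of exponent at most $p^2$, then every element of $C_S(A)$ of order at most $p^2$ lies in $A$.
This is a theorem of Alperin \cite{alp}.
\item[(b)]
The group $S$ has a powerful subgroup of index at most $p^{r(\lceil\log_2r\rceil+1)}$, and this subgroup is a product of at most $r$ cyclic groups \cite[Theorem 2.13 and Corollary 2.8]{DDSMS}.
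Thus, if $\exp(S)\le p^e$, then $\log_p|S|\le r(e+\lceil\log_2r\rceil+1)$.
\end{itemize}

\begin{thm}
\label{upper}
Let $G$ be a self-similar finite group of automorphisms of the $m$-adic tree.
Let $p\le m$ be a prime, and let $p^k$ be the largest power of $p$ not exceeding $m$.
If a Sylow $p$-subgroup $S$ of $G$ has rank at most $r$, where $r\ge 1$, then
\[
\exp(S)\le p^{\,kr+\lceil\log_pr\rceil+1}
\qquad\text{and}\qquad
|S|\le p^{\,r(kr+2\lceil\log_2r\rceil+2)}.
\]
\end{thm}

\begin{proof}
For $Y\le G$ and $j\ge 0$, put
\[
F_j(Y)=\langle\, y^{p^j}\mid y\in Y,\ y^{p^{j+1}}=1\,\rangle.
\]
Then $F_{j+1}(Y)\le F_j(Y)$, and $F_j(G)$ is the normal closure of $F_j(S)$ in $G$, by Sylow's theorem.

We claim that $F_{j+k}(S)=F_j(S)$ only if $F_j(S)=1$.
Let $y\in G$ satisfy $y^{p^{j+k+1}}=1$.
The cycles of $y$ on $X$ have length dividing $p^k$, so $w=y^{p^k}$ lies in $\St(1)$.
For every $x\in X$ we have $w_x\in G$, and
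\[
(y^{p^{j+k}})_x=(w_x)^{p^j},
\qquad
(w_x)^{p^{j+1}}=1.
\]
Taking the section at $x$ is a homomorphism on $\St(1)$.
It follows that $F_{j+k}(G)\le\St(1)$, and that all first level sections of elements of $F_{j+k}(G)$ lie in $F_j(G)$.
If $F_{j+k}(S)=F_j(S)$, then also $F_{j+k}(G)=F_j(G)$.
This subgroup of $\St(1)$ is then closed under taking sections, so it is trivial.
This proves the claim.

Choose $A$ as in (a), and put $V=\Omega_1(A)$ and $\lambda=\lceil\log_pr\rceil+1$.
Since $|V|\le p^r$, Lemma \ref{action} shows that the $p^\lambda$th power of every element of $S$ centralizes $A$.
Hence $F_\lambda(S)\le V$, by (a).
By the claim, the chain
\[
F_\lambda(S)\ge F_{\lambda+k}(S)\ge F_{\lambda+2k}(S)\ge\cdots
\]
decreases strictly until it reaches $1$, and so $F_{\lambda+kr}(S)=1$.
This means that $S$ has no elements of order $p^{\lambda+kr+1}$, which is the bound for the exponent.
The bound for the order now follows from (b).
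\end{proof}

A finite group of automorphisms of the $m$-adic tree embeds in an iterated wreath product of copies of $\Sym(m)$, so its order is only divisible by primes $p\le m$.
The product of the corresponding powers $p^k$ is $\lcm(1,\ldots,m)$.
Thus part (1) of Theorem B follows from Theorem \ref{upper}.

\vspace{5pt}

We now construct the examples for part (2).
Their building blocks are the following groups, which are dihedral for $p=2$.

\begin{lem}
\label{blocks}
For every $j\ge 1$, there exist a group $E_j$ of order $p^j$ and rank at most $p$, a homomorphism $\chi_j:E_j\to\Z/p\Z$, and an element $a_j\in E_j$ of order $p$ with $\chi_j(a_j)=1$, such that $\ker\chi_j\cong E_{j-1}$ for all $j\ge 2$.
\end{lem}

\begin{proof}
Let $\zeta$ be a primitive $p$th root of unity, and put $\pi=1-\zeta$, so that $\Z[\zeta]/(\pi)=\Z/p\Z$.
Let $E_j$ consist of the pairs $(v,i)$ with $v\in\Z[\zeta]/(\pi^{j-1})$ and $i\in\Z/p\Z$, under the product
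\[
(v,i)(v',i')=(v+\zeta^iv',\,i+i').
\]
Then $|E_j|=p^j$, and $E_j$ has rank at most $p$ because $\Z[\zeta]$ is additively generated by $p-1$ elements.
For $j=1$, take $\chi_1(0,i)=i$ and $a_1=(0,1)$.
For $j\ge 2$, let $\chi_j(v,i)$ be the class of $v$ modulo $\pi$, and take $a_j=(1,1)$.
This element has order $p$, since $1+\zeta+\cdots+\zeta^{p-1}=0$.
Finally, $(\pi v,i)\mapsto(v,i)$ is an isomorphism from $\ker\chi_j$ onto $E_{j-1}$.
\end{proof}

Fix isomorphisms $\theta_j:\ker\chi_j\to E_{j-1}$ for $j\ge 2$.
We want to apply all of them at once on a subgroup of index $p$, and for this the values of the $\chi_j$ have to agree.
We make them agree in a logarithmic number of steps.

Let $t\ge 1$ and $J=2^t$.
For $0\le s\le t$, divide $\{1,\ldots,J\}$ into consecutive intervals of length $2^s$, which we call \emph{$s$-blocks\/}, and consider the subgroup
\[
P_s=\{(g_j)\in E_1\times\cdots\times E_J \mid \text{$\chi_j(g_j)$ is constant on every $s$-block}\}.
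\]
For $s<t$ and $\varepsilon\in\{0,1\}$, we define $\alpha_{s,\varepsilon}:P_s\to P_{s+1}$ as follows.
Write each $(s+1)$-block as the union of its first half $B_0$ and its second half $B_1$, and let $i$ be the common value of $\chi_j(g_j)$ for $j\in B_\varepsilon$.
Then $\alpha_{s,\varepsilon}$ keeps $g_j$ for $j\in B_\varepsilon$, and replaces $g_j$ with $a_j^i$ for $j\in B_{1-\varepsilon}$.
This is a homomorphism because $a_j^p=1$, and its image lies in $P_{s+1}$ because $\chi_j(a_j^i)=i$.

The subgroup $N=\ker\chi_1\times\cdots\times\ker\chi_J$ has index $p$ in $P_t$.
Define $\beta:N\to P_0$ by
\[
\beta(g_1,\ldots,g_J)=(\theta_2(g_2),\ldots,\theta_J(g_J),1).
\]
Finally, put
\[
P=P_0\times\cdots\times P_t
\qquad\text{and}\qquad
R=P_0\times\cdots\times P_{t-1}\times N,
\]
so that $|P:R|=p$.
Writing $g=(g^{(0)},\ldots,g^{(t)})$, we define homomorphisms $\phi_0:P\to P$ and $\phi_1:R\to P$ by
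\begin{align*}
\phi_0(g)&=\big(1,\ \alpha_{0,0}(g^{(0)}),\ldots,\alpha_{t-1,0}(g^{(t-1)})\big),\\
\phi_1(g)&=\big(\beta(g^{(t)}),\ \alpha_{0,1}(g^{(0)}),\ldots,\alpha_{t-1,1}(g^{(t-1)})\big).
\end{align*}

\begin{lem}
\label{no invariant}
If $Y\le R$ satisfies $\phi_0(Y)\le Y$ and $\phi_1(Y)\le Y$, then $Y=1$.
\end{lem}

\begin{proof}
Suppose that $Y\ne 1$.
Among the triples $(g,j,s)$ with $g\in Y$ and $g^{(s)}_j\ne 1$, choose one with $j$ as small as possible and, subject to this, with $s$ as large as possible.
If $s<t$, let $\varepsilon$ be such that $j$ lies in the half $B_\varepsilon$ of its $(s+1)$-block.
Then $\phi_\varepsilon(g)^{(s+1)}_j=g^{(s)}_j\ne 1$, contrary to the choice of $s$.
So $s=t$, and $g^{(t)}_j\in\ker\chi_j$ because $g\in R$.
Since $\ker\chi_1=1$, we have $j\ge 2$.
But then $\phi_1(g)^{(0)}_{j-1}=\theta_j(g^{(t)}_j)\ne 1$, contrary to the choice of $j$.
\end{proof}

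The next result completes the proof of Theorem B.
The way in which several virtual endomorphisms are turned into an action, both here and in the corollary below, follows Dantas, Santos and Sidki \cite{DSS}.

\begin{thm}
\label{lower}
The group $P$ is self-similar of degree $m$ for every $m>p$.
Given $r\ge 4p$, the integer $t$ can be chosen so that $P$ has rank at most $r$ and $\log_p|P|\ge r^2/(36p^2\log_2r)$.
\end{thm}

\begin{proof}
Let $X=\{1,\ldots,m\}$, and let $u_1=1,u_2,\ldots,u_p$ be a left transversal of $R$ in $P$.
For $g\in P$ and $x\le p$, define $g(x)$ by $gu_xR=u_{g(x)}R$, and put $g_x=\phi_1(u_{g(x)}^{-1}gu_x)$.
For $x>p$, put $g(x)=x$ and $g_x=\phi_0(g)$.
This is an action on $X$, and $(gh)_x=g_{h(x)}h_x$ for all $g,h\in P$.
Hence the rule $g(xv)=g(x)g_x(v)$ defines an action of $P$ on the $m$-adic tree, whose image is self-similar.
Its kernel $Y$ fixes the letter $1$, so $Y\le R$.
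If $g\in Y$, then $g_1=\phi_1(g)$ and $g_{p+1}=\phi_0(g)$ act trivially as well.
Thus $Y=1$ by Lemma \ref{no invariant}.

The group $P$ is contained in a direct product of $(t+1)2^t$ groups of rank at most $p$, so its rank is at most $p(t+1)2^t$.
Every $P_s$ contains $N$, which has order $p^{J(J-1)/2}$, and so
\[
\log_p|P|\ge (t+1)\frac{J(J-1)}{2}\ge\frac{(t+1)4^t}{4}.
\]
Since $r\ge 4p$, there is a largest $t\ge 1$ with $p(t+1)2^t\le r$.
For this value we have $t+1\le\log_2r$ and
\[
r<p(t+2)2^{t+1}\le 3p(t+1)2^t.
\]
Therefore
\[
\log_p|P|\ge\frac{\big((t+1)2^t\big)^2}{4(t+1)}\ge\frac{r^2}{36p^2\log_2r}.
\qedhere
\]
\end{proof}

The action that we have constructed is not transitive on the first level.
However, this is not the reason for the difference with Theorem A.

\begin{cor}
\label{transitive}
Let $m=p^k$ with $k\ge 2$, and let $r\ge 4p$.
Then there is a finite $p$-group $G$ of rank at most $p^{k-1}r+1$, with $\log_p|G|\ge r^2/(36p^2\log_2r)$, which has a faithful self-similar action on the $m$-adic tree that is transitive on the first level.
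\end{cor}

\begin{proof}
Take $P$ as in Theorem \ref{lower}, put $q=p^{k-1}$, and let $G=P\wr C_q$ be the regular wreath product.
The bounds for the rank and the order are clear.
The subgroup $H=R\times P\times\cdots\times P$ of the base group has index $m$ in $G$.
Define $\phi:H\to G$ by
\[
\phi(h_1,\ldots,h_q)=(\phi_1(h_1),\phi_0(h_2),1,\ldots,1).
\]
Let $M\le H$ be normal in $G$ and $\phi$-invariant.
Since $C_q$ permutes the coordinates transitively, $M$ has the same projection $Y$ on all of them.
The first coordinate shows that $Y\le R$ and $\phi_1(Y)\le Y$, and the second that $\phi_0(Y)\le Y$.
By Lemma \ref{no invariant}, we get $Y=1$, and so $M=1$.
Thus $\phi$ is simple, and the result follows.
\end{proof}

\end{document}
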